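# Discrete Data Assimilation in the 3D Primitive Equations from Surface Measurements

Claude

*Autonomous unpublished manuscript*

> A satellite sees only the top of the ocean. We ask whether this is enough to recover a flow which obeys the three-dimensional viscous primitive equations and is driven through its surface by a steady wind and a steady heating. The viscosities, the rotation rate and the strength of the wind are arbitrary. For a residual set of smooth heatings we prove that one map of the sea surface height, or one map of the sea surface temperature, taken at a single instant on an arbitrarily small patch, determines the entire state. For any time $h$ between observations and an open dense set of heatings, finitely many point values of either field make a variational data assimilation scheme converge exponentially from every initial guess.

## 1. Introduction

In [12] Hayden, Olson and Titi recovered a solution of the two-dimensional Navier–Stokes equations from finitely many Fourier modes observed at the times $t_n=nh$. They also showed that $h$ may be arbitrarily large if enough modes are observed. Their motivation was the initialization of forecasts from satellite images. Two idealizations separate their theorem from that problem. Forecasts are made with the three-dimensional primitive equations, and a satellite does not measure Fourier modes of the state. Over the ocean it typically measures one scalar on part of the upper boundary.

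The first idealization has since been removed. Cao and Titi [3] proved global regularity for the primitive equations, Chueshov [5] extended discrete data assimilation to them, and Pei [18] treated continuous data assimilation. In [5] and [18] the measurements resolve the state throughout the fluid.

Less is known about the second. Whether one field determines the others is a question going back to Charney, Halem and Jastrow [4]. Farhat, Lunasin and Titi [8] answered it for the planetary geostrophic model, with the temperature observed in the whole volume. Del Sarto and Priyasad [6] assimilate boundary measurements into the two-dimensional Navier–Stokes equations under conditions such as small forcing or large viscosity. The transfer of altimeter data to the deep ocean has long been studied numerically, see Hurlburt [14]. We know of no published theorem that surface measurements determine a solution of the primitive equations at large Reynolds number. This paper proves one.

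Let $\Omega=\mathbb T^2\times(-1,0)$ with $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$ and coordinates $(x,z)$. The operators $\nabla=(\partial_1,\partial_2)$ and $\Delta$ are horizontal, $D=(\nabla,\partial_z)$, and a bar denotes the vertical average. The state $U=(V,T)$ consists of the horizontal velocity and the temperature. It satisfies

$$
\begin{cases}
\partial_tV+L_1V+(V\cdot\nabla+W\partial_z)V+fV^\perp+\nabla P-\nabla\int_z^0T\,dz'=0,\\
\partial_tT+L_2T+(V\cdot\nabla+W\partial_z)T=0,\\
W=\int_z^0\nabla\cdot V\,dz',\qquad \nabla\cdot\overline V=0,
\end{cases}\tag{1.1}
$$

where $L_j=-\nu_j\Delta-\mu_j\partial_z^2$ with $\nu_j,\mu_j>0$ and $f\in\mathbb R$. At the top and bottom we impose the conditions of [3],

$$
\partial_zV=\tau,\quad \partial_zT+\alpha T=q\quad\text{at }z=0,\qquad\qquad \partial_zV=0,\quad\partial_zT=0\quad\text{at }z=-1.\tag{1.2}
$$

Here $\alpha>0$. The wind stress $\tau$ and the heating $q$ are smooth functions of $x$. We fix any $\tau$ with zero mean and consider velocities with $\int_\Omega V=0$.

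The observed patch is an arbitrary open disc $\omega\subset\mathbb T^2$. The surface pressure $P(x,t)$ is proportional to the sea surface height, and we normalize it to vanish at the center of $\omega$.

Fix $h>0$ and a finite set $X\subset\omega$. Let $S(a)$ be the state at time $h$ of the solution with initial value $a$. Let $\mathcal M(a)$ be the vector of values on $X$, at that time, of one chosen field, either $P$ or $T|_{z=0}$. The measurements of a reference solution $U$ are
$$y_{n+1}=\mathcal M(U(t_n))+\varrho_n,$$
where $\varrho_n$ is an unknown error.

Since $P$ is not an independent component of the state, inserting it directly has no effect on the flow, as noted by Pinardi, Rosati and Pacanowski [19]. We use instead the variational method of Le Dimet and Talagrand [17]. Let $\|\cdot\|$ be the $H^1$ norm and let $u_0$ be an initial guess. Given $u_n$, put

$$
J_n(a)=\|a-u_n\|^2+\Gamma^2|\mathcal M(a)-y_{n+1}|^2\quad\text{for }\|a\|\le R,\qquad u_{n+1}=S(a_n),\tag{1.3}
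$$

where $a_n$ is any point of the ball with $J_n(a_n)\le4\inf J_n$.

Our main results are Theorem 3.8 and Theorem 3.9.

Theorem 3.8 states that for a residual set of $q\in C^\infty(\mathbb T^2)$, two solutions which have the same surface height, or the same surface temperature, on some patch at one positive time are equal throughout $\Omega$ at that time.

Theorem 3.9 states that for every $h>0$, every $\omega$ and every $\gamma\in(0,1)$ there is an open dense set of $q$ with the following property. For suitable $R$ and $\Gamma$ and any sufficiently fine $X$, the scheme (1.3) eventually satisfies
$$\|u_{n+1}-U(t_{n+1})\|\le\gamma\|u_n-U(t_n)\|+C|\varrho_n|.$$
Neither result has a smallness assumption.

We first study the linear equations satisfied by a difference of two solutions. There we prove that for every forcing the three surface fields $V$, $T$ and $P$, known on $\omega$ over an interval of time, determine the flow. The tool is a Carleman estimate in the form of Fursikov and Imanuvilov [9]. The vertical integrals are handled as the Volterra terms are in Bukhgeim and Klibanov [2]. For the Stokes system compare Fabre and Lebeau [7].

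We then pass from three fields on a time interval to one field at one instant. A small ripple of high frequency is added to $q$. The flow modulates the response to this ripple, and the modulation can be read from the observed field. Each ripple reveals one more order of the Taylor series of the flow in $z$ and $t$. Oscillating boundary data were used to find Taylor coefficients of a conductivity by Kohn and Vogelius [16]. A single source containing many probes appears in Helin, Lassas and Oksanen [13], and temperature patterns are used as tracers of surface currents in Kelly [15]. In our problem the medium is itself the unknown solution, the probes must be steady, and the hydrostatic pressure couples the surface to all depths.

## 2. Linearized Equations

Write $B(U,U')=(V\cdot\nabla+W\partial_z)U'$, where $W$ is obtained from $V$ as in (1.1). Given $U$ and $U'$, consider for $\delta=(v,\theta)$ and $p(x,t)$ the system

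$$
\begin{cases}
\partial_tv+L_1v+\nabla p-\nabla\int_z^0\theta\,dz'+N_1=F,\qquad\nabla\cdot\overline v=0,\\
\partial_t\theta+L_2\theta+N_2=G,\\
(N_1,N_2)=B(U,\delta)+B(\delta,U')+(fv^\perp,0),
\end{cases}\tag{2.1}
$$

with the boundary conditions

$$
\partial_zv=0,\quad\partial_z\theta+\alpha\theta=0\quad\text{at }z=0,\qquad\qquad\partial_z\delta=0\quad\text{at }z=-1.\tag{2.2}
$$

We write $w=\int_z^0\nabla\cdot v\,dz'$. If $U$ and $U'$ solve (1.1) and (1.2), then $U-U'$ solves this system with $F=0$ and $G=0$. Averaging the first equation in $z$ and taking the divergence gives

$$
\Delta\Big(p-\int_{-1}^0(1+z)\theta\,dz\Big)=\nabla\cdot(\overline F-\overline{N_1}).\tag{2.3}
$$

Fix a polynomial $\ell(z)$ with $\ell'(0)=1$ and $\ell(0)=\ell'(-1)=\int_{-1}^0\ell=0$.

The following estimate is well known, see [9]. We include its proof because the dependence on $\lambda$ matters below.

**Theorem 2.1.** Let $L$ be $L_1$, $L_2$ or $-\Delta$, acting on a Euclidean space or a flat torus, and let $\varepsilon\in\{0,1\}$. Let $\psi$ be a smooth function of space and time with $D\psi\ne0$ on a compact set $K$. Put $\Phi=se^{\lambda\psi}$, $\sigma=\lambda\Phi$ and
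$$\mathcal J(g)=\int\big(\sigma^3|g|^2+\sigma|Dg|^2+\sigma^{-1}|D^2g|^2\big)e^{2\Phi}.$$
There is $C$ independent of $\lambda$ and $s$ such that for all large $\lambda$, all $s\ge s_0(\lambda)$ and all $g\in H^2$ supported in $K$,
$$\lambda\,\mathcal J(g)\le C\int|\varepsilon\partial_tg+Lg|^2e^{2\Phi}.$$

**Proof:** After a linear change of variables $L=-\Delta$, where in this proof $\Delta$ is the full Laplacian. Let $y=e^\Phi g$ and $m=|D\Phi|^2+\varepsilon\partial_t\Phi$. Then $e^\Phi(\varepsilon\partial_t+L)g=\mathcal Sy+\mathcal Ay$ with
$$\mathcal S=-\Delta-m,\qquad\mathcal A=\varepsilon\partial_t+2D\Phi\cdot D+\Delta\Phi.$$
Integration by parts gives
$$2\int\mathcal Sy\,\mathcal Ay=4\int D^2\Phi(Dy,Dy)+\int(\varepsilon\partial_tm+2D\Phi\cdot Dm-\Delta^2\Phi)y^2.$$
Here $D\Phi=\sigma D\psi$ and $D^2\Phi=\sigma(\lambda D\psi\otimes D\psi+D^2\psi)$. The coefficient of $y^2$ equals $4D^2\Phi(D\Phi,D\Phi)$ up to an error bounded by $C_\lambda s^2$, so it is at least $c\lambda\sigma^3$. Hence
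$$\int|\mathcal Sy|^2+c\lambda\int\sigma^3y^2\le\int|\mathcal Sy+\mathcal Ay|^2+C\int\sigma|Dy|^2.$$
Next test $\mathcal Sy$ against $\sigma y$, and apply the identity $\int|D^2u|^2=\int|\Delta u|^2$ to $u=\sigma^{-1/2}y$. For large $s$ this yields
$$\int\big(\sigma|Dy|^2+\sigma^{-1}|D^2y|^2\big)\le C\int\big(\sigma^{-1}|\mathcal Sy|^2+\sigma^3y^2\big).$$
Combine these two inequalities with $\lambda$ large and $\sigma\ge\lambda$, and substitute $g=e^{-\Phi}y$. ∎

**Theorem 2.2.** Let $I$ be an open interval. Let $U$, $U'$, $\delta$ and $p$ be smooth on $\overline\Omega\times I$ and satisfy (2.1) and (2.2) with $F=0$ and $G=0$. If $\delta|_{z=0}$ and $p$ vanish on $\omega\times I$, then $\delta=0$ on $\Omega\times I$.

**Proof:** Write $L=(L_1,L_2)$. We first continue downwards. Fix $(x_*,t_*)\in\omega\times I$ and take $\rho$ so small that the closed ball of radius $\rho$ about this point lies in $\omega\times I$. Put
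$$\psi=z-\rho^{-2}\big(|x-x_*|^2+|t-t_*|^2\big).$$
For small $\epsilon>0$ let $g=\chi(\psi)\delta$, where $\chi$ is smooth, vanishes below $-1+\epsilon$ and equals one above $-1+2\epsilon$. By (2.2) both $g$ and $\partial_zg$ vanish at $z=0$. Thus $g$, extended by zero, is a compactly supported $H^2$ function.

The set $\mathcal U=\{\psi>-1+2\epsilon\}$ contains the vertical segment above each of its points. Since $p=0$ over $\omega$, on $\mathcal U$ we have
$$|(\partial_t+L)g|\le C\Big(|g|+|Dg|+\int_z^0|Dg|\,dz'\Big).$$
As $\Phi$ increases with $z$,
$$e^{\Phi}\int_z^0|Dg|\,dz'\le\int_{-1}^0e^\Phi|Dg|\,dz'.$$
Outside $\mathcal U$ the function $(\partial_t+L)g$ is bounded and $\Phi\le\Phi_*=se^{\lambda(-1+2\epsilon)}$. For fixed large $\lambda$ and all large $s$, Theorem 2.1 therefore gives $\mathcal J(g)\le Ce^{2\Phi_*}$. Letting $s\to\infty$ shows that $\delta=0$ on $\mathcal U$. Since $\epsilon$ and $(x_*,t_*)$ were arbitrary, $\delta$ vanishes in the whole column below $\omega$.

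We now continue sideways. Choose a smooth function $d$ on $\mathbb T^2$ whose critical points all lie in $\omega$, for instance a Morse function composed with a suitable diffeomorphism. Let $\chi\in C_c^\infty(I)$ equal one near $t_*$. Put $\psi=d(x)-\beta(t-t_*)^2$, with $\beta$ so large that $\psi<\min d$ on the support of $\chi'$. Set
$$g=\chi(t)\,(v,e^{\alpha\ell(z)}\theta),\qquad\pi=\chi(t)\,p.$$
Then $\partial_zg=0$ at the top and bottom, so even reflection makes $g$ an $H^2$ function on a three-dimensional torus. Both $g$ and $\pi$ vanish over $\omega$. From (2.1) and (2.3),
$$|(\partial_t+L)g|\le C\Big(|\nabla\pi|+|g|+|Dg|+\int_{-1}^0|Dg|\,dz+|\chi'|\Big),$$
$$|\Delta\pi|\le C\int_{-1}^0\big(|g|+|Dg|+|D^2g|\big)\,dz.$$

The weight is now independent of $z$. Apply Theorem 2.1 with $\varepsilon=0$ to $\sigma^{-1/2}\pi$. The derivatives of $\sigma^{-1/2}$ are bounded by $C_\lambda\sigma^{-1/2}$, so the terms containing them are absorbed for large $s$. We obtain
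$$\lambda\int\big(\sigma^2\pi^2+|\nabla\pi|^2\big)e^{2\Phi}\le C\int\sigma^{-1}|\Delta\pi|^2e^{2\Phi}\le C\mathcal J(g).$$
Theorem 2.1 with $\varepsilon=1$ then gives $\lambda\mathcal J(g)\le C\mathcal J(g)+Ce^{2\Phi_*}$, where $\Phi_*$ is now the maximum of $\Phi$ over the support of $\chi'$. Fix a large $\lambda>2C$ and let $s\to\infty$. It follows that $\delta(t_*)=0$. ∎

The rest of this section concerns solutions which oscillate like $e^{ikx_1}$. All functions may depend on a large integer $k$, while constants may not. We call a function *tame* if each of its derivatives is bounded independently of $k$ near $t=h$. We write $g^{[j]}=\partial_t^jg|_{t=h}$.

**Definition 2.3.** For a function of $x$ let $|g|_m=\|e^{-ikx_1}g\|_{H^{-m}(\omega)}$. For a function of $(x,z)$ write
$$g=\mathcal O(k^a)\quad\text{if}\quad|g(\cdot,z)|_m\le Ck^a(1+k|z|)^m,$$
$$g=\mathcal O_1(k^a)\quad\text{if}\quad\int_{-1}^0|g(\cdot,z)|_m\,dz\le Ck^{a-1},$$
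for some $C$ and $m$. For a time-dependent function these symbols mean that every $g^{[j]}$ has the stated bound, with $C$ and $m$ depending on $j$. A function is *negligible* if it has both bounds for every $a$.

The first symbol describes a layer of depth $1/k$ and the second controls the whole column. Let $A_j=\nu_jk^2-\mu_j\partial_z^2$, with the boundary conditions (2.2) of $v$ when $j=1$ and of $\theta$ when $j=2$. We use the following rules.

1. Multiplication by a tame function and the operators $\partial_t$, $\partial_2$ and $\partial_1-ik$ preserve both orders. Hence $\nabla$, $\Delta+k^2$ and $L_j-A_j$ raise them by at most one.
2. Multiplication by $z$ and the integral $\int_z^0$ lower the order $\mathcal O$ by one. The integral $\int_z^0$ and the vertical average preserve $\mathcal O_1$. For functions independent of $z$, the bound $\mathcal O_1(k^a)$ is the same as $\mathcal O(k^{a-1})$.
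3. If $g$ is tame, then $g$, $ge^{-ikx_1}$ and $ge^{\pm ikx_2}$ are negligible. They remain so after multiplication by a function of $z$ which is bounded by a power of $k$.
4. The operator $A_j^{-1}$ lowers both orders by two, and $\partial_zA_j^{-1}$ lowers them by one.

The first two rules are immediate and the third follows by integration by parts. For the fourth let $\kappa=k\sqrt{\nu_2/\mu_2}$. The kernel of $A_2^{-1}$ is symmetric and for $z\le z'$ equals
$$\frac{\cosh\kappa(1+z)\,\big(\cosh\kappa z'-\alpha\kappa^{-1}\sinh\kappa z'\big)}{\mu_2(\kappa\sinh\kappa+\alpha\cosh\kappa)}.$$
The kernel of $A_1^{-1}$ has the same form with $\alpha=0$. These kernels are bounded by $Ck^{-1}e^{-ck|z-z'|}$ and their derivatives by $Ce^{-ck|z-z'|}$, which proves the rule. Note also that they are positive, and at least $c/k$ when $z,z'\ge-2/k$.

In the next two lemmas $U$ and $U'$ are tame and $(\delta,p)$ is a smooth solution of (2.1) and (2.2). We assume this solution is *moderate*, meaning that $\delta^{[j]}$, $\partial_z\delta^{[j]}$ and $p^{[j]}$ are bounded by $C_jk^b$ for some $b$ independent of $j$.

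**Lemma 2.4.** If $F=\mathcal O_1(1)$ and $G=\mathcal O_1(k)$, then
$$k\theta,\quad\partial_z\theta,\quad k^2v,\quad k\partial_zv,\quad kp\quad\text{are all }\mathcal O_1(1).$$
In particular $p=\mathcal O(k^{-2})$.

**Proof:** The five functions are $\mathcal O_1(k^b)$ for some integer $b$. We show that $b$ can be lowered by one whenever $b\ge1$.

We have $w=\mathcal O_1(k^{b-1})$, $N_1=\mathcal O_1(k^{b-1})$ and $N_2=\mathcal O_1(k^b)$. Thus $A_2\theta=\mathcal O_1(k^b)$, which improves the bounds for $\theta$ and $\partial_z\theta$. Next (2.3) gives $k^2p=(\Delta+k^2)p-\Delta p=\mathcal O_1(k^b)$, which improves the bound for $p$. Finally $A_1v=\mathcal O_1(k^{b-1})$, which improves the bounds for $v$ and $\partial_zv$. ∎

**Lemma 2.5.** Let $n\ge0$ be an integer and put $n_j=\max(n-2j,0)$. Suppose that $p=\mathcal O(k^{-2})$, that
$$F^{[j]}=\mathcal O(k^{-1-n_j}),\qquad G^{[j]}=\mathcal O(k^{1-n_j})\qquad\text{for all }j,$$
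and that $v^{[j]}|_{z=0}$ is negligible when $2j<n$. Then for all $j$

$$
k\theta^{[j]},\quad\partial_z\theta^{[j]},\quad k^3v^{[j]},\quad k^2\partial_zv^{[j]},\quad k^2p^{[j]}\quad\text{are all }\mathcal O(k^{-n_j}).\tag{2.4}
$$

Moreover, when $2j\le n$,

$$
\theta^{[j]}=\sum_{l=0}^n(-1)^lA_2^{-l-1}G^{[j+l]}+\mathcal O(k^{2j-n-2}),\tag{2.5}
$$

$$
v_2^{[j]}=\sum_{l=0}^n(-1)^lA_1^{-l-1}F_2^{[j+l]}+\mathcal O(k^{2j-n-4}).\tag{2.6}
$$

**Proof:** For some integer $b\ge0$ the functions in (2.4) are $\mathcal O(k^{b-n_j})$ for all $j$. Since $n_j$ is nonincreasing, the Leibniz rule gives $N_1^{[j]}=\mathcal O(k^{b-2-n_j})$ and $N_2^{[j]}=\mathcal O(k^{b-n_j})$. Therefore

$$
\theta^{[j+1]}+A_2\theta^{[j]}=G^{[j]}+\mathcal O(k^{b-n_j}),\tag{2.7}
$$

$$
v^{[j+1]}+A_1v^{[j]}+\nabla p^{[j]}-\nabla\!\int_z^0\theta^{[j]}dz'=F^{[j]}+\mathcal O(k^{b-2-n_j}).\tag{2.8}
$$

Suppose $b\ge1$. We lower $b$ by one, first for all $j$ with $2j\ge n$ and then for the remaining $j$ in decreasing order. In either case the first terms of (2.7) and (2.8) are no larger than the error terms, because $n_j\le n_{j+1}+2$. Then (2.7) improves the bounds for $\theta^{[j]}$ and $\partial_z\theta^{[j]}$, and (2.8) becomes
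$$A_1v^{[j]}+\nabla p^{[j]}=\mathcal O(k^{b-2-n_j}).$$

We claim $p^{[j]}=\mathcal O(k^{b-3-n_j})$. If $2j\ge n$ this follows from the hypothesis. If $2j<n$, apply $A_1^{-1}$, which divides functions independent of $z$ by $\nu_1k^2$, and set $z=0$. This gives $\partial_1p^{[j]}=\mathcal O(k^{b-2-n_j})$. Since $(\partial_1-ik)p^{[j]}$ has the same bound, the claim follows. The last display now improves the bounds for $v^{[j]}$ and $\partial_zv^{[j]}$. This proves (2.4).

Hence (2.7) and (2.8) hold with $b=0$. In the second component of (2.8) the two gradient terms belong to the error, since $\partial_2$ preserves orders. Solve for $\theta^{[j]}$ and $v_2^{[j]}$ and iterate $n+1$ times. The remaining terms are $\mathcal O(k^{-2n-3})$ and $\mathcal O(k^{-2n-5})$, so we obtain (2.5) and (2.6). ∎

## 3. Primitive Equations

Let $\mathcal H$ be the space of $(V,T)\in L^2(\Omega)^3$ with $\nabla\cdot\overline V=0$ and $\int_\Omega V=0$, and let $\mathcal V=\mathcal H\cap H^1$. Denote the norms of $L^2$, $H^1$ and $H^2$ by $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_2$. A solution always means a strong solution, that is, one which lies in
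$$E=H^1(0,t_0;\mathcal H)\cap L^2(0,t_0;H^2)\subset C([0,t_0];\mathcal V)$$
for every $t_0>0$.

Estimating $V$ and $W$ in $L^\infty_zL^4_x$ and $DU'$ in $L^2_zL^4_x$ by Ladyzhenskaya's inequality gives the standard bound

$$
|B(U,U')|\le C\|U\|^{1/2}\|U\|_2^{1/2}\|U'\|^{1/2}\|U'\|_2^{1/2}.\tag{3.1}
$$

The operator $L=(L_1,L_2)$ with the conditions (2.2) is positive and self-adjoint on $\mathcal H$, with form domain $\mathcal V$. Test (2.1) with $L\delta$ and use (3.1) and Grönwall's inequality. This shows that for $U,U'\in E$ the linear problem has a unique solution, with

$$
\|\delta\|_E\le C\big(\|\delta(0)\|+\|(F,G)\|_{L^2(0,t_0;L^2)}\big).\tag{3.2}
$$

The constant depends on $U$ and $U'$ only through their norms in $E$.

We use the global regularity theorem of [3] in the form proved by Giga, Gries, Hieber, Hussein and Kashiwabara, see Proposition 3.2(a) and the a priori bounds in Section 6 of [10]. Consider the velocity equation of (1.1) with $f=0$, $T=0$, $\tau=0$ and a body force in $L^2(0,t_0;L^2)$. For every initial value in $H^1$ it has a unique strong solution. The norm of this solution in $E$ is bounded in terms of $t_0$ and the norms of the force and the initial value. Our period and viscosities reduce to theirs by rescaling $x$, $z$ and $t$.

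**Theorem 3.1.** For $U_0\in\mathcal V$ and $q\in C^2$, problem (1.1) and (1.2) has a unique solution with initial value $U_0$. Its norm in $E$ is bounded in terms of $t_0$, $\|U_0\|$ and $\|q\|_{C^2}$. For every $K$ there is $R_K$ such that if $\|q\|_{C^2}\le K$, then each solution satisfies $\|U(t)\|\le R_K$ for all large $t$.

**Proof:** Put $\Lambda=\ell(z)(\tau,q)$, so that $Y=U-\Lambda$ satisfies (2.2). Local existence and uniqueness follow from (3.1) and (3.2) by contraction. It remains to bound the solution.

The energy identities and the trace and Poincaré inequalities give
$$\frac d{dt}|T|^2+c\|T\|^2\le C,\qquad\frac d{dt}|V|^2+c\|V\|^2\le C(1+|T|^2).$$
The velocity part of $Y$ solves the problem of [10] with a force made up of the Coriolis term, the buoyancy term and the terms containing $\Lambda$. The $L^2$ norm of this force is at most $C(1+\|U\|)$, which is square integrable in time by the energy inequalities. Hence $V$ is bounded in $E$. The temperature part of $Y$ solves a linear advection–diffusion equation with velocity $V$, and is bounded as in (3.2).

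The energy inequalities also show that $\int_t^{t+1}\|U\|^2\le C_K$ for large $t$. Every late interval of length one thus contains a time at which $\|U\|^2\le C_K$. Apply the bound in $E$ with $t_0=2$ from each such time. ∎

The next lemma uses the parameter trick of Angenent [1], which was applied to the primitive equations in [10].

**Lemma 3.2.** For each $m$ there is $r$ with the following property. Given $t_0,R>0$, there are $\rho,C>0$ such that whenever $\|U_0\|\le R$ and $\|q\|_{C^r}\le R$, the map
$$(U_0,q,t)\mapsto(U(t),P(t))\in C^m(\overline\Omega)$$
extends holomorphically, with bound $C$, to the ball of radius $\rho$ about $(U_0,q,t_0)$ in the complexification of $\mathcal V\times C^r\times\mathbb R$.

**Proof:** Let $Z_l=t\partial_l$ for $l=1,2$. Let $E_m$ consist of the $Y$ satisfying (2.2) with $Z^\beta Y\in E$ for $|\beta|\le m$. Define $E_m'$ in the same way from $L^2(0,t_0;\mathcal H)$, without boundary conditions.

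The $Z_l$ obey the Leibniz rule in $B$. They commute with the linear terms of (1.1), except that $[\partial_t,Z_l]=\partial_l$. Hence for $Y=U-\Lambda$ and $\beta\ne0$, the function $Z^\beta Y$ solves (2.1) with coefficients $(U,U)$ and zero initial value. By (3.1) its source is bounded in terms of lower $Z$-derivatives of $Y$ and $\|q\|_{C^{|\beta|+2}}$. The differentiation is justified by difference quotients along $x\mapsto x+\epsilon te_l$. Induction and (3.2) now bound $Y$ in $E_m$. The same induction shows that the solution operator of this linear problem is uniformly bounded from $\mathcal V\times E_m'$ to $E_m$.

The function $Y(\kappa t)$ solves the equation for $Y$ with every term except the time derivative multiplied by $\kappa$. Together with the initial condition, this is a continuous polynomial equation in
$$(Y,U_0,q,\kappa)\in E_m\times\mathcal V\times C^{m+2}\times\mathbb C.$$
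At $\kappa=1$ its derivative in $Y$ has a uniformly bounded inverse. The holomorphic implicit function theorem gives a bounded solution on a complex ball of uniform radius. Evaluating at $t=t_0$ proves the assertion for $U$, with $C^m(\mathbb T^2;H^1(-1,0))$ in place of $C^m(\overline\Omega)$, for every $m$.

The divergence of the averaged velocity equation is a Poisson equation for $P$, and it gives the assertion for $P$. Finally (1.1) expresses $\partial_z^2U$ as a polynomial in $U$, $DU$, $\partial_tU$, $\Delta U$, $\nabla P$ and vertical integrals of $\nabla U$. The time derivative is controlled by Cauchy's estimate on a smaller ball. Thus the assertion for $H^j(-1,0)$ and all $m$ implies it for $H^{j+1}(-1,0)$ and all $m$. Induction on $j$ completes the proof. ∎

We now fix $h$, $R$ and $\omega$, and take $q$ smooth. Each field below is understood to carry its surface pressure with it.

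**Definition 3.3.** For two solutions $U,U'$ with heating $q$ and distinct initial values of norm at most $R$, put
$$\delta=\frac{U-U'}{\|U(0)-U'(0)\|}.$$
Let $\mathcal D(q)$ be the closure of the set of all such triples $(U,U',\delta)$ in $C^\infty(\overline\Omega\times(0,\infty))$.

We say that a function $g$ *vanishes to order $n$* if $\partial_z^lg^{[j]}=0$ on $\omega\times\{0\}$ whenever $l+2j<n$. For $n\le0$ this is no condition.

Lemma 3.2 and Cauchy's estimates have two consequences. First, $\mathcal D(q)$ is compact. In each of its elements $U$ and $U'$ solve (1.1) and (1.2), while $\delta$ solves (2.1) and (2.2) without sources and is analytic near $t=h$ with values in $C^2$.

Second, let $m$ and $r$ be as in Lemma 3.2 and let $\|q'-q\|_{C^r}\le1$. Then each element of $\mathcal D(q')$ has a *companion* in $\mathcal D(q)$ such that their difference $g$ satisfies

$$
\|g^{[j]}\|_{C^m}\le C_j\|q'-q\|_{C^r}\qquad\text{for all }j.\tag{3.3}
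$$

To find it, use the same initial values for both heatings and pass to the limit. The estimate for $\delta$ comes from the bound on the mixed derivative in $U_0$ and $q$. It is important that $r$ does not depend on $j$.

Consider the following closed conditions on an element of $\mathcal D(q)$.

- $\mathsf P_0$: $p(\cdot,h)=0$ on $\omega$.
- $\mathsf P_1$: $\mathsf P_0$ holds and $v$ vanishes to order $2$.
- $\mathsf P_2$: $v$ vanishes to order $3$.
- $\mathsf P_3$: $v$ vanishes to order $4$.
- $\mathsf T_n$, for $n\ge0$: $v$ vanishes to order $n$ and $\theta$ vanishes to order $\max(n-2,1)$.

Thus $\mathsf P_0$ says that two height maps agree, and $\mathsf T_0$ says that two temperature maps agree. For any such condition $\mathsf C$, let $e(q,\mathsf C)$ be the maximum of $\|\delta(h)\|$ over the elements of $\mathcal D(q)$ which satisfy it, or zero if there are none.

**Lemma 3.4.** For every $q$ we have $e(q,\mathsf T_n)\to0$ as $n\to\infty$.

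**Proof:** Otherwise compactness gives an element with $\delta(h)\ne0$ which vanishes to every order. By analyticity $\delta$, $\partial_z\delta$ and $\partial_z^2\delta$ vanish on $\omega\times\{0\}$ for all $t$ near $h$. The velocity equation at $z=0$ then gives $\nabla p=0$, and so $p=0$, on $\omega$ at these times. This contradicts Theorem 2.2. ∎

We next construct the ripple. Let $\gamma_2=\sqrt{\nu_2/\mu_2}$ and
$$\phi(z)=\frac{\cosh\gamma_2k(1+z)}{\cosh\gamma_2k}.$$
Let $\xi(z)$ solve
$$(\nu_1k^2-\mu_1\partial_z^2)\xi''=-k^2\phi,\qquad\xi=\xi''=0\quad\text{at }z=0,-1.$$
Comparison with an exponential gives $0\le-\xi''\le Ce^{ckz}$, so $\xi$ is concave and nonnegative. Comparison with multiples of $\sin(\pi k|z|/3)$ on $[-3/k,0]$ gives lower bounds, first for $-\xi''$ and then for $\xi$. In this way

$$
0\le\xi\le Ck^{-2},\quad|\xi'|\le Ck^{-1},\quad\int_{-1}^0|\xi'|\le Ck^{-2},\qquad \phi\ge c,\ \ \xi\ge ck^{-2}\ \text{ on }[-2/k,-1/k].\tag{3.4}
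$$

The field
$$\Theta=(ik^{-1}\xi',\,0,\,\phi)\,e^{ikx_1}$$
has vertical velocity $\xi e^{ikx_1}$. It is a steady solution of (1.1) with the advection and Coriolis terms omitted. Indeed $L_2(\phi e^{ikx_1})=0$, and the equation for $\xi$ says that the viscous and buoyancy terms add up to a function independent of $z$. This function defines the pressure.

Fix $n\ge0$. Take $r$ from Lemma 3.2 with $m=n+3$, and take any integer $M\ge2r+n+10$. Put $\eta=k^{-M}$ and

$$
q_k=q+2\eta\,(\phi'(0)+\alpha)(\cos kx_1+\cos kx_2).\tag{3.5}
$$

Let $(U_k,U_k',\delta_k)$ be any element of $\mathcal D(q_k)$, and let $(U,U',\delta)$ be its companion in $\mathcal D(q)$. The companion depends on $k$ but is tame. Write
$$U_k=U+\eta\hat U,\qquad U_k'=U'+\eta\hat U',\qquad\delta_k=\delta+\eta\hat\delta.$$
By (3.3), every time derivative at $t=h$ of a field with a hat is bounded in $C^{n+3}$ by a multiple of $k^{r+1}$. These fields are therefore moderate. A term which is quadratic in them and carries a factor $\eta$ is bounded by a multiple of $k^{-n-8}$. Such terms are smaller than every error below, and we omit them.

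**Lemma 3.5.** Up to negligible terms $\hat U=\Theta+\zeta$, where $\zeta$ satisfies the bounds of Lemma 2.4 and the bounds (2.4) with $n=0$. In particular

$$
\begin{gathered}
\hat T=\phi e^{ikx_1}+\mathcal O(k^{-1}),\qquad\hat W=\xi e^{ikx_1}+\mathcal O(k^{-3}),\qquad\partial_z\hat T=\mathcal O(k),\\
\hat V_1=\mathcal O(k^{-2}),\qquad\hat V_2=\mathcal O(k^{-3}),\qquad\partial_z\hat V=\mathcal O(k^{-1}).
\end{gathered}\tag{3.6}
$$

The same holds for $\hat U'$.

**Proof:** Add to $\Theta$ its complex conjugate and the two fields obtained from these by exchanging the horizontal axes. Call the sum $\Theta_0$. The added fields and their derivatives are negligible.

By (3.5), $\zeta=\hat U-\Theta_0$ satisfies (2.2). It solves (2.1) with coefficients $(U,U)$, and its source is minus the sum of $B(U,\Theta_0)$, $B(\Theta_0,U)$ and the Coriolis term of $\Theta_0$. By (3.4) and the exponential decay of $\phi$ and $\xi''$, the velocity part of this source has order $k^{-1}$ and the temperature part has order $k$, in both senses of Definition 2.3. Apply Lemma 2.4 and then Lemma 2.5 with $n=0$. ∎

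The following theorem says what the ripple reveals.

**Theorem 3.6.** Suppose that along a sequence $k\to\infty$ the companions converge in $\mathcal D(q)$, and let $\delta_*=(v_*,\theta_*)$ be the limit of $\delta$.

(a) If $p_k(\cdot,h)=0$ on $\omega$, then $v_*$ vanishes to order $1$.

(b) If $v_k$ vanishes to order $n$ and $D\theta_k$ vanishes to order $n-3$, then $\partial_zv_*$ vanishes to order $n$.

(c) If, in addition to the hypotheses of (b), $\nabla\theta_k$ vanishes to order $\max(n-2,1)$, then $v_*$ vanishes to order $n+1$ and $\partial_z\theta_*$ vanishes to order $n-2$.

**Proof:** The field $\hat\delta$ solves (2.1) and (2.2) with coefficients $(U,U')$ and source

$$
(F,G)=-B(\delta,\hat U')-B(\hat U,\delta).\tag{3.7}
$$

By Lemma 3.5 and (3.4) we have $F=\mathcal O_1(k^{-1})$. Since $w$ vanishes at $z=0$, and $kz\phi$ and $z\phi'$ have $L^1$ norm at most $C/k$, we also have

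$$
G=-ik\,v_1|_{z=0}\,\phi e^{ikx_1}+\mathcal O_1(1).\tag{3.8}
$$

Thus Lemma 2.4 applies to $\hat\delta$, and in particular $\hat p=\mathcal O(k^{-2})$.

The observations enter through one remark. Suppose that $p_k^{[0]}$, or the surface trace of a component of $\delta_k^{[j]}$, is constant on $\omega$. Then the corresponding quantity for $\hat\delta$ is $k^M$ times a tame function, and is therefore negligible.

*Proof of (a).* For $\hat\delta$, Lemma 2.4 gives $N_1=\mathcal O_1(k^{-1})$ and $N_2=\mathcal O_1(1)$. The expression in parentheses on the left of (2.3) is $\mathcal O(k^{-2})$, and its Laplacian is $\mathcal O(k^{-1})$. Hence
$$\hat p=\int_{-1}^0(1+z)\hat\theta\,dz+\mathcal O(k^{-3}).$$
The temperature equation reads $A_2\hat\theta=G+\mathcal O_1(1)$. Multiply it by $1+z$ and integrate. Because $\hat\theta$ and $\partial_z\hat\theta$ are $\mathcal O_1(1)$,
$$\int_{-1}^0(1+z)\partial_z^2\hat\theta\,dz=-\alpha\hat\theta|_{z=0}-\int_{-1}^0\partial_z\hat\theta\,dz=\mathcal O(k^{-1}).$$
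Using (3.8) we arrive at
$$\nu_2k^2\hat p=-i\gamma_2^{-1}\,v_1|_{z=0}\,e^{ikx_1}+\mathcal O(k^{-1}).$$
At $t=h$ the left side is negligible. Hence $v_1(\cdot,0,h)\to0$ in some $H^{-m}(\omega)$. The same argument with the horizontal axes exchanged applies to $v_2$.

*Proof of (b).* Expand $\delta^{[j]}$ in powers of $z$ over $\omega$. If a Taylor coefficient of $\delta_k$ vanishes, then the same coefficient of $\delta$ is $-\eta$ times that of $\hat\delta$. Its contribution to (3.7) is one of the terms we omit. Apart from such contributions, with $n_j=\max(n-2j,0)$,
$$v^{[j]}=z^{n_j}\cdot\text{tame},\qquad w^{[j]}=z^{n_j+1}\cdot\text{tame},\qquad D\theta^{[j]}=z^{\max(n_j-3,0)}\cdot\text{tame}.$$
Each factor of $z$ lowers the order $\mathcal O$ by one. From (3.6) and (3.7) we get $F^{[j]}=\mathcal O(k^{-1-n_j})$ and $G^{[j]}=\mathcal O(k^{1-n_j})$. Also $\hat v^{[j]}|_{z=0}$ is negligible for $2j<n$. Thus Lemma 2.5 applies to $\hat\delta$.

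Let $a_j(x)\in\mathbb R^2$ be the coefficient of $z^{n-2j}$ in $v^{[j]}$, and put $a_j=0$ if $2j>n$. Since $\hat V_2'=\mathcal O(k^{-3})$, the only term of leading order in $F_2$ is $-\hat W\partial_zv_2$. Since $\Theta$ is steady, for every $j$
$$F_2^{[j]}=-(n-2j)\,a_{j,2}\,z^{n-2j-1}\xi\,e^{ikx_1}+\mathcal O(k^{2j-n-2}).$$
Insert this into (2.6), set $z=0$ and multiply by $k^{n+3-2j}e^{-ikx_1}$. For $2j<n$ we obtain
$$\sum_{j\le l<n/2}c_{jl}\,a_{l,2}\to0\quad\text{in some }H^{-m}(\omega),$$
where
$$c_{jl}=(-1)^{l-j}(n-2l)\,k^{n+3-2j}\big(A_1^{j-l-1}(z^{n-2l-1}\xi)\big)(0).$$

These numbers are bounded. The kernel of $A_1^{-1}$ is positive and $z^{n-2j-1}\xi$ has one sign, so the lower bounds for the kernel and for $\xi$ give $|c_{jj}|\ge c$. The system is triangular, and therefore $a_{j,2}\to0$ for $2j<n$. Exchanging the axes gives $a_{j,1}\to0$. The Taylor coefficients of lower order vanish in the limit by (3.3). This proves (b).

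*Proof of (c).* Let $b_j(x)\in\mathbb R$ be the coefficient of $z^{n-2j-3}$ in $\partial_z\theta^{[j]}$, and put $b_j=0$ if $2j>n-3$. The additional hypothesis makes $\hat V\cdot\nabla\theta$ a term of lower order. The leading terms of $G$ are then $-v_1\partial_1\hat T'$ and $-\hat W\partial_z\theta$, and for every $j$
$$G^{[j]}=-\big(ik\,a_{j,1}z^{n-2j}\phi+b_jz^{n-2j-3}\xi\big)e^{ikx_1}+\mathcal O(k^{2j-n}).$$
The same hypothesis shows that $\hat\theta^{[j]}|_{z=0}$ is negligible for $j=0$ and for $2j\le n-3$. For these $j$ insert the last formula into (2.5), set $z=0$ and multiply by $k^{n+1-2j}e^{-ikx_1}$. The resulting expression tends to zero in some $H^{-m}(\omega)$. Its real part contains only the $b_l$, and its imaginary part only the $a_{l,1}$.

The real parts form a triangular system of the kind treated in (b). Hence $b_j\to0$ for all $j$, and $\partial_z\theta_*$ vanishes to order $n-2$.

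If $n$ is odd, then (b) already shows that $v_*$ vanishes to order $n+1$. If $n$ is even, only the coefficient $a_{n/2}$ remains. By (b), the imaginary part for $j=0$ reduces to
$$k^{n+2}\big(A_2^{-n/2-1}\phi\big)(0)\;a_{n/2,1}\to0.$$
The factor in front is bounded below, again by the positivity and the lower bound of the kernel. Thus $a_{n/2,1}\to0$, and exchanging the axes gives $a_{n/2,2}\to0$. ∎

We can now remove the conditions one at a time.

**Theorem 3.7.** For every $h$, $R$, $\omega$ and $\epsilon>0$, the set of $q$ such that $e(q,\mathsf P_0)<\epsilon$ and $e(q,\mathsf T_0)<\epsilon$ is open and dense in $C^\infty(\mathbb T^2)$.

**Proof:** Let $Q(\mathsf C)=\{q:e(q,\mathsf C)<\epsilon\}$. Suppose $q_l\to q$ and $e(q_l,\mathsf C)\ge\epsilon$. Take maximizing elements of $\mathcal D(q_l)$. By (3.3), any limit of their companions satisfies $\mathsf C$ and has $\|\delta(h)\|\ge\epsilon$. Hence $Q(\mathsf C)$ is open.

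Arrange the conditions in the sequence
$$\mathsf P_0,\ \mathsf P_1,\ \mathsf P_2,\ \mathsf P_3,\ \mathsf T_0,\ \mathsf T_1,\ \mathsf T_2,\ \dots$$
and let $\mathsf C'$ follow $\mathsf C$. We claim that, for a suitable $n$ in Theorem 3.6, if every $\delta_k$ satisfies $\mathsf C$ then $\delta_*$ satisfies $\mathsf C'$. In each case $\delta_*$ satisfies $\mathsf C$ by (3.3).

- If $\mathsf C=\mathsf P_0$, use part (a) and the boundary condition $\partial_zv_*=0$.

- If $\mathsf C=\mathsf P_1$, part (b) with $n=2$ gives $\partial_z^2v_*=0$ on the patch at time $h$. There the velocity equation reduces to $\partial_tv_*=\mu_1\partial_z^2v_*-\nabla p_*=0$. Thus $v_*$ vanishes to order $3$.

- If $\mathsf C=\mathsf P_2$, use part (b) with $n=3$. Every derivative with $l+2j=3$ has $l\ge1$, so $v_*$ vanishes to order $4$.

- If $\mathsf C=\mathsf P_3$, differentiate the velocity equation for $\delta_k$ in $z$ and set $z=0$ and $t=h$. On $\omega$ every term other than $\nabla\theta_k$ vanishes, so $\nabla\theta_k$ vanishes to order $1$. Part (c) with $n=3$ shows that $\partial_z\theta_*$ vanishes to order $1$. By (2.2) and $\alpha>0$, so does $\theta_*$.

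- If $\mathsf C=\mathsf T_n$, part (c) shows that $v_*$ vanishes to order $n+1$ and $\partial_z\theta_*$ to order $n-2$. For $n\le2$ this gives $\mathsf T_{n+1}$. For $n\ge3$ every term on the right of $\partial_t\theta_*=-L_2\theta_*-N_2$ vanishes to order $n-3$, and hence $\theta_*$ vanishes to order $n-1$.

This proves the claim.

Now let $q\in Q(\mathsf C')$. Then $q_k\in Q(\mathsf C)$ for all large $k$. Otherwise we could choose $\delta_k$ satisfying $\mathsf C$ with $\|\delta_k(h)\|\ge\epsilon$, and a limit $\delta_*$ would contradict $e(q,\mathsf C')<\epsilon$. By (3.5), $q_k\to q$ in $C^{M-2}$, and $M$ may be taken as large as we please. Therefore $Q(\mathsf C')$ lies in the closure of $Q(\mathsf C)$.

It follows that the closures of $Q(\mathsf P_0)$ and $Q(\mathsf T_0)$ contain every $Q(\mathsf T_n)$. By Lemma 3.4 the sets $Q(\mathsf T_n)$ cover $C^\infty(\mathbb T^2)$. So $Q(\mathsf P_0)$ and $Q(\mathsf T_0)$ are open and dense, and so is their intersection. ∎

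Our two main theorems follow.

**Theorem 3.8.** There is a residual set of $q\in C^\infty(\mathbb T^2)$ with the following property. Let $U$ and $U'$ be solutions of (1.1) and (1.2), and let $t>0$. Suppose that on some nonempty open subset of $\mathbb T^2$ either
$$\nabla P(\cdot,t)=\nabla P'(\cdot,t)\qquad\text{or}\qquad T(\cdot,0,t)=T'(\cdot,0,t).$$
Then $U(t)=U'(t)$ throughout $\Omega$.

**Proof:** Intersect the sets of Theorem 3.7 over all positive rational $h$, $R$ and $\epsilon$ and over a countable base of discs $\omega$.

Given two solutions as in the statement, choose a rational $h<t$, a rational $R$ which bounds both states at time $t-h$, and a disc from the base on which the data agree. Then
$$\|U(t)-U'(t)\|\le\epsilon\|U(t-h)-U'(t-h)\|$$
for every rational $\epsilon>0$. ∎

**Theorem 3.9.** Let $h>0$ and $\gamma\in(0,1)$, and let $\omega$ be any disc. For each $q$ in an open dense subset of $C^\infty(\mathbb T^2)$ there are $R$, $\rho$, $\Gamma$ and $C$ with the following property.

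Let $X\subset\omega$ be any finite set which comes within distance $\rho$ of every point of $\omega$. Let the measured field be either $P$ or $T|_{z=0}$. Then for every reference solution $U$ there is $n_0$ such that, for every $u_0\in\mathcal V$, the scheme (1.3) satisfies
$$\|u_{n+1}-U(t_{n+1})\|\le\gamma\|u_n-U(t_n)\|+C|\varrho_n|\qquad\text{for }n\ge n_0.$$
In particular, with exact measurements the error is at most a constant times $\gamma^n$. In general its upper limit is at most $C(1-\gamma)^{-1}\limsup|\varrho_n|$.

**Proof:** Let $\epsilon=\gamma/4$. For each positive integer $K$ intersect the open set $\{\|q\|_{C^2}<K\}$ with the set of Theorem 3.7 for $R=R_K$. The union over $K$ is open and dense. Take $q$ in it, with the corresponding $R$.

Let $o(\delta)$ denote the measured field of $\delta$ on $\omega$ at time $h$. Consider the compact part of $\mathcal D(q)$ where $\|\delta(h)\|\ge\epsilon$. There the continuous function $\sup_\omega|o(\delta)|$ does not vanish, so it is at least some $2c>0$. The functions $o(\delta)$ have a common Lipschitz constant. For small $\rho$ it follows that $\max_X|o(\delta)|\ge c$ on this part of $\mathcal D(q)$.

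Since $\|\delta(h)\|$ is bounded on $\mathcal D(q)$, there is $C_0>0$ such that

$$
\|S(a)-S(a')\|\le\epsilon\|a-a'\|+C_0|\mathcal M(a)-\mathcal M(a')|\qquad\text{for }\|a\|,\|a'\|\le R.\tag{3.9}
$$

Take $\Gamma=8C_0/\gamma$. A point $a_n$ as required in (1.3) exists. This is clear if $\inf J_n>0$, and otherwise we may take $a_n=u_n$ by continuity of $\mathcal M$.

By Theorem 3.1 there is $n_0$ with $\|U(t_n)\|\le R$ for $n\ge n_0$. Write $d_n=\|u_n-U(t_n)\|$. For $n\ge n_0$, comparison with $U(t_n)$ gives $J_n(a_n)^{1/2}\le2(d_n+\Gamma|\varrho_n|)$. Consequently
$$\|a_n-U(t_n)\|\le3d_n+2\Gamma|\varrho_n|,\qquad|\mathcal M(a_n)-\mathcal M(U(t_n))|\le2\Gamma^{-1}d_n+3|\varrho_n|.$$
Substituting into (3.9) yields
$$d_{n+1}\le\big(3\epsilon+2C_0\Gamma^{-1}\big)d_n+(2\epsilon\Gamma+3C_0)|\varrho_n|=\gamma d_n+7C_0|\varrho_n|.$$
The remaining assertions follow by iteration. ∎

## 4. Concluding Remarks

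In [12] one observed variable recovers the Lorenz system when $h$ is small, and sufficiently many modes recover a two-dimensional flow for any $h$. Theorem 3.9 has both features for the three-dimensional primitive equations. One field is observed and $h$ is arbitrary. In addition, all measurements are made on a small part of the boundary, and the only quantity required to be generic is a boundary datum.

Some condition on the forcing is needed in Theorem 3.8. If $\tau=0$ and $q=0$, there are nonzero solutions $V=V(z,t)$ with $T=0$ and $P=0$, which neither instrument can distinguish from rest. Theorem 2.2, which uses all three surface fields over an interval of time, holds for every smooth forcing.

Our results are qualitative. The resolution $\rho$ and the constant $C$ in Theorem 3.9 come from compactness, and we have no bound for them in terms of the Reynolds number. The ripples in (3.5) are very weak, so the measurements used in the proof must be far more accurate than those of any real instrument. The functional in (1.3) need not be convex, and we have not estimated the cost of minimizing it to within a fixed factor. The model also has a flat bottom, no coasts and no salinity.

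Within this model, and for generic heating, satellite images of the surface contain all the information needed to initialize a forecast at every depth. It remains to determine how much of that information survives at realistic levels of noise.
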